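\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rema}[theorem]{Remark}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ot}{\otimes}
\newcommand{\hit}{\rightharpoonup}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oB}{\overline{B}}

\begin{document}

\title[Finiteness of coideal subalgebras]{Finiteness of coideal subalgebras for non-semisimple Hopf algebras via twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etingof and Walton proved that a semisimple Hopf algebra in characteristic $0$ has finitely many coideal subalgebras. We show that the converse is false. We attach a graded Hopf algebra to a group of central type acting monomially on a tensor power of a Taft algebra. We determine exactly when it has finitely many coideal subalgebras, and in that case we describe them all.

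We then verify the criterion for the group $A_4\times\Z_3.$ For each $\ell\ge 3$ this gives a non-semisimple Hopf algebra of dimension $36\ell^6$ with finitely many coideal subalgebras. It follows that this finiteness property is not invariant under Drinfeld twists.
\end{abstract}

\maketitle

\section*{Introduction}
Coideal subalgebras play for a Hopf algebra the part that subgroups play for a group. Unlike the subgroups of a finite group, they can move in continuous families. The standard example is the Taft algebra, generated by a grouplike element $a$ and a skew primitive element $y.$ Here the elements $y+\lambda a$ generate a different coideal subalgebra for each scalar $\lambda.$

Etingof and Walton \cite{ew} showed that a semisimple Hopf algebra in characteristic $0$ has only finitely many coideal subalgebras. They deduced that its actions on commutative domains factor through group algebras. Skryabin \cite{sk2} extended the finiteness theorem to Hopf algebras in any characteristic which are semisimple or cosemisimple. Recently Azzouz, Ghosh and Palcoux \cite{agp} obtained the bound $2^{\dim H-1}$ for complex semisimple Hopf algebras $H.$

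In characteristic $0$ all of these results assume semisimplicity, and Ghosh and Palcoux \cite[\S 11]{gp} leave open how far this assumption can be relaxed. The most basic form of the problem is whether it can be relaxed at all:

\medskip\noindent{\it Must a finite dimensional Hopf algebra in characteristic $0$ with finitely many coideal subalgebras be semisimple?}

\medskip\noindent We have not found this converse stated as a conjecture, and we know of no earlier counterexample. Since finiteness passes to Hopf subalgebras and to duals, a counterexample cannot have a Taft algebra as a quotient of a Hopf subalgebra.

In this paper we give a negative answer. We start from Taft algebras and remove their continuous families by a Drinfeld twist. Our passage to associated graded algebras and back follows the treatment of module categories over pointed Hopf algebras by Etingof and Ostrik \cite{eo} and by Mombelli \cite{mom}, although we do not use their classifications. The new point is that, after twisting, the parameters $\lambda$ become matrices. These matrices must commute with one another and transform in a prescribed way under a finite group. For a suitable group the two requirements force them to vanish.

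\medskip
The paper is arranged as follows. The base field $k$ is algebraically closed of characteristic $0.$ In Section 2 we consider a finite group $M$ acting on a matrix algebra $R$ with $R^M=k$ and $\dim R=|M|,$ a monomial representation $V$ of $M,$ and an integer $\ell\ge3.$ They define a non-semisimple graded Hopf algebra $H=H(M,R,V,\ell).$ We prove:

\medskip\noindent{\bf Theorem \ref{criterion}.} The following are equivalent:

\smallskip\noindent (i) $H$ has finitely many coideal subalgebras.

\smallskip\noindent (ii) Every right coideal subalgebra of $H$ is graded.

\smallskip\noindent (iii) There is no non-zero $M$-module map $V\to R$ whose image consists of commuting matrices.

\medskip
In Section 3 we note that (iii) requires $\dim V\ge 3,$ and we verify it for a $3$-dimensional representation of $A_4\times \Z_3.$ This leads to our main result:

\medskip\noindent{\bf Theorem \ref{main}.} For every $\ell\ge3$ there is a non-semisimple Hopf algebra $H$ of dimension $36\ell^6$ such that $H$ and $H^*$ have finitely many coideal subalgebras.

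\medskip
We conclude in Corollary \ref{last} that finiteness is not a twist invariant, and that all actions of $H$ and of $H^*$ on commutative domains factor through group algebras.

\section{Preliminaries}

All Hopf algebras are finite dimensional over an algebraically closed field $k$ of characteristic $0,$ and subalgebras contain $1.$ A right coideal subalgebra of $H$ is a subalgebra $N$ with $\Delta(N)\subset N\ot H.$ The antipode interchanges left and right coideal subalgebras, so we omit the side when we count them.

A Hopf algebra $U$ acts on $U^*$ by
$$\langle u\hit\varphi,v\rangle=\langle\varphi,vu\rangle,\qquad u,v\in U,\ \varphi\in U^*.$$
The submodules for this action are the right coideals of $U^*.$ We use the following known results.

\begin{theorem}\label{known} Let $K$ be a Hopf algebra.

\smallskip\noindent {\rm (i)} \cite[Th.~3.6]{ew} If $K$ is semisimple, then it has finitely many coideal subalgebras.

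\smallskip\noindent {\rm (ii)} \cite{ma}, \cite[\S 6]{sk1} The right coideal subalgebras of $K$ are in bijection with those of $K^*.$

\smallskip\noindent {\rm (iii)} \cite[proof of Th.~4.1]{ew} Assume that $K$ has finitely many coideal subalgebras. If $K$ coacts on a commutative domain, and the coaction does not factor through a proper Hopf subalgebra, then $K$ is commutative.
\end{theorem}

Part (iii) is stated in \cite{ew} for semisimple $K,$ but semisimplicity enters the proof only through (i). We need (iii) only for Corollary \ref{last}.

A {\it twist} for $U$ is an invertible element $J\in U\ot U$ such that
$$(J\ot1)(\Delta\ot\id)(J)=(1\ot J)(\id\ot\Delta)(J)$$
and $(\varepsilon\ot\id)(J)=(\id\ot\varepsilon)(J)=1.$ The Hopf algebra $U^J$ is the algebra $U$ with the coproduct $u\mapsto J\Delta(u)J^{-1}.$ We denote by ${}_JU^*$ the space $U^*$ with the product
\begin{equation}\label{dot}
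\langle\varphi\cdot\psi,u\rangle=\langle\varphi\ot\psi,J\Delta(u)\rangle.
\end{equation}
It is a $U$-module algebra under $\hit,$ with unit $\varepsilon.$

Let a finite group $M$ act by automorphisms on a matrix algebra $R=\End(\Omega).$ We say that $(M,R)$ is {\it of central type} if $R^M=k$ and $\dim R=|M|.$ Equivalently, $M$ acts by conjugation through an irreducible projective representation on $\Omega$ of degree $|M|^{1/2}.$ By a construction of Movshev \cite{mov} (see also \cite[\S 3]{eg}), there is then a twist $J$ for $kM$ such that
\begin{equation}\label{movshev}
R\cong{}_J(kM)^*\quad\text{as algebras with an $M$-action.}
\end{equation}
In particular, $R$ is the regular representation of $M.$ We fix such a $J$ and treat \eqref{movshev} as an identification.

Suppose now that $M$ also acts by Hopf automorphisms on a Hopf algebra $T.$ Let $U=T^*\#kM$ be the smash product for the contragredient action, with the tensor product coalgebra structure. Then $J$ is a twist for $U,$ and we set
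\begin{equation}\label{HA}
H=(U^J)^*,\qquad A=T\ot R.
\end{equation}
Here $A$ is the usual tensor product of algebras. The group $M$ acts diagonally on $A,$ and $T$ coacts by the algebra map
$$\rho:A\to A\ot T,\qquad \rho(t\ot r)=\sum (t_1\ot r)\ot t_2.$$
We call a subspace of $A$ {\it stable} if it is both an $M$-submodule and a $T$-subcomodule. A stable subspace generates a stable subalgebra.

The next lemma lets us work in $A,$ where the twist does not appear.

\begin{lemma}\label{transfer}
There is a linear bijection $\Phi:H\to A$ with the following properties:

\smallskip\noindent {\rm (i)} A subspace $N$ is a right coideal subalgebra of $H$ if and only if $\Phi(N)$ is a stable subalgebra of $A.$

\smallskip\noindent {\rm (ii)} If $T=\bigoplus_{d\ge0}T(d)$ is a graded Hopf algebra and $M$ preserves the grading, then $H$ is a graded Hopf algebra and $\Phi(H(d))=T(d)\ot R.$
\end{lemma}
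\begin{proof}
(i) As $U$-modules, both $H$ and ${}_JU^*$ are equal to $U^*,$ and they have the same unit. Write $J=\sum J^1\ot J^2$ and $J^{-1}=\sum\bar J^1\ot\bar J^2.$ The product of $H$ and the product \eqref{dot} are related by
$$\varphi\psi=\sum(\bar J^1\hit\varphi)\cdot(\bar J^2\hit\psi),\qquad
\varphi\cdot\psi=\sum(J^1\hit\varphi)(J^2\hit\psi).$$
Hence the right coideal subalgebras of $H$ are exactly the subalgebras of ${}_JU^*$ which are $U$-submodules.

Identify $A$ with the convolution algebra $\Hom(T^*,R),$ and define $\Phi$ by
$$\langle\Phi(\varphi)(f),g\rangle=\langle\varphi,gf\rangle,\qquad f\in T^*,\ g\in M.$$
This is a bijection, since multiplication $kM\ot T^*\to U$ is one. We have
\begin{align*}
\langle\Phi(\varphi\cdot\psi)(f),g\rangle&=\sum\langle\varphi\ot\psi,J(gf_1\ot gf_2)\rangle\\
&=\sum\langle\Phi(\varphi)(f_1)\cdot\Phi(\psi)(f_2),g\rangle,
\end{align*}
so $\Phi:{}_JU^*\to A$ is an algebra isomorphism. For $f'\in T^*$ and $g\in M$ we have
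$$\Phi(f'\hit\varphi)(f)=\Phi(\varphi)(ff'),\qquad
\Phi(g\hit\varphi)(f)=g\hit\Phi(\varphi)(g^{-1}fg).$$
Thus $\Phi$ carries the action of $T^*$ to the one defined by $\rho,$ and the action of $M$ to the diagonal one. This proves (i).

\smallskip\noindent (ii) Grade $U$ by $U(d)=T(d)^*\#kM.$ Since $J$ has degree $0,$ both $U^J$ and its dual are graded Hopf algebras. The last assertion follows from the definition of $\Phi.$
\end{proof}

\section{Coideal subalgebras for twisted Taft algebras}

Fix a pair $(M,R)$ of central type, an integer $\ell\ge3$ and a primitive $\ell$-th root of unity $q.$ Note that $q^2\ne1.$ Let $V\ne0$ be a monomial representation of $M.$ That is, $V$ has a basis $y_1,\dots,y_m$ such that $g(y_i)\in ky_{g(i)}$ for all $g\in M,$ where $i\mapsto g(i)$ is a permutation of the indices.

Let $T$ be the $m$-th tensor power of the Taft algebra. Its $i$-th factor is generated by $a_i$ and $y_i,$ with
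$$a_i^\ell=1,\qquad y_i^\ell=0,\qquad a_iy_i=qy_ia_i,$$
$$\Delta(a_i)=a_i\ot a_i,\qquad\Delta(y_i)=y_i\ot a_i+1\ot y_i.$$
Generators with different indices commute. Setting $\deg a_i=0$ and $\deg y_i=1$ makes $T$ a graded Hopf algebra. The action of $M$ on $V$ extends to an action on $T$ by graded Hopf automorphisms, with $g(a_i)=a_{g(i)}.$

We define $H=H(M,R,V,\ell)$ and $A$ by \eqref{HA}. Then $\dim H=|M|\ell^{2m}.$ The elements of positive degree span a non-zero nilpotent ideal, so $H$ is not semisimple.

We regard $T$ and $R$ as commuting subalgebras of $A,$ and write $A(d)=T(d)\ot R.$ Every element of $A$ has a unique expression
$$\sum_n y^nc_n,\qquad c_n\in A(0),$$
where $n=(n_1,\dots,n_m),$ $0\le n_i<\ell,$ and $y^n=y_1^{n_1}\cdots y_m^{n_m}.$ Set $|n|=\sum n_i.$

Let $\Gamma=(\Z_\ell)^m,$ and let $\epsilon_1,\dots,\epsilon_m$ be the unit vectors. The algebra $A$ has a second grading, by $\Gamma,$ which we call the {\it weight}. Both $a_i$ and $y_i$ have weight $\epsilon_i,$ and $R$ has weight $0.$ The elements of $A(0)$ of weight $\alpha$ form the space $a^\alpha R,$ and
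\begin{equation}\label{comm}
cy_i=q^{\alpha_i}y_ic\qquad\text{for all } c\in a^\alpha R.
\end{equation}
The weight grading amounts to an action of the character group $\widehat\Gamma.$ Hence the finite group $G=\widehat\Gamma\rtimes M$ acts on $A$ by algebra automorphisms which preserve the degree.

Finally, define linear operators $D_i$ on $A$ by
$$D_i(y^nc)=(n_i)_q\,y^{n-\epsilon_i}c,\qquad c\in A(0),$$
where $(j)_q=1+q+\dots+q^{j-1}$ and $(0)_q=0.$ We write $D^n=D_1^{n_1}\cdots D_m^{n_m}.$

\begin{lemma}\label{basic}
Let $B$ be a stable subalgebra of $A$ and let $C=B\cap A(0).$ Then:

\smallskip\noindent {\rm (i)} $B$ is invariant under $G$ and under $D_1,\dots,D_m.$

\smallskip\noindent {\rm (ii)} $C$ is a stable subalgebra, and it is semisimple.

\smallskip\noindent {\rm (iii)} There are only finitely many possibilities for $C.$
\end{lemma}
\begin{proof}
(i) The $q$-binomial formula gives
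$$\Delta(y_i^{\,j}a_i^{\,s})=\sum_{p=0}^j\binom jp_q\,y_i^{\,j-p}a_i^{\,s}\ot y_i^{\,p}a_i^{\,j-p+s}.$$
Composing $\rho$ with the projection $T\to T(0)=k\Gamma$ therefore yields the weight grading. So $B$ is invariant under $\widehat\Gamma,$ and hence under $G.$ The same formula shows that $D_i=(\id\ot f_i)\rho,$ where $f_i\in T^*$ is given by $\langle f_i,y^na^\alpha\rangle=\delta_{n,\epsilon_i}.$

\smallskip\noindent (ii) Since $A(0)$ is a stable subalgebra, so is $C.$ Its Jacobson radical $I$ is invariant under $G.$ Consider the $M$-equivariant algebra map
$$\pi:A(0)\to R,\qquad \pi(a^\alpha r)=r.$$
Some power of $\pi(I)$ is zero, so the subspace of $\Omega$ annihilated by $\pi(I)$ is non-zero. This subspace is invariant under the projective action of $M,$ which is irreducible. Hence $\pi(I)=0.$ But $I$ is the sum of its weight components, and $\pi$ is injective on each of them. Thus $I=0.$

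\smallskip\noindent (iii) By Lemma \ref{transfer}, $\Phi^{-1}(C)$ is a right coideal subalgebra of the Hopf subalgebra $H(0).$ As an algebra, $H(0)^*=(k\Gamma)^*\#kM$ is semisimple. Hence $H(0)$ is semisimple by \cite{lr}, and Theorem \ref{known}(i) applies.
\end{proof}

We now introduce a finite list of stable subalgebras.

\begin{definition}
A {\it datum} $(C,e)$ consists of a stable subalgebra $C\subset A(0)$ and of central idempotents $e_1,\dots,e_m$ of $C,$ possibly zero, such that $e_i\in R$ and $g(e_i)=e_{g(i)}$ for all $g\in M.$ We denote by $B(C,e)$ the subalgebra generated by $C$ and $y_1e_1,\dots,y_me_m.$
\end{definition}

Since $\rho(y_ie_i)=y_ie_i\ot a_i+e_i\ot y_i,$ the subalgebra $B(C,e)$ is stable. It is graded, and by \eqref{comm} its components of degrees $0$ and $1$ are $C$ and $\bigoplus_iy_ie_iC.$ Hence it determines the datum. A finite dimensional algebra has finitely many central idempotents, so by Lemma \ref{basic}(iii) there are finitely many data.

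For a stable subalgebra $B,$ let $\oB(d)$ be the projection to $A(d)$ of $B\cap\bigoplus_{j\le d}A(j),$ and set $\oB=\bigoplus_d\oB(d).$ This is a graded subalgebra of $A$ with $\dim\oB=\dim B.$ By Lemma \ref{basic}(i) it is invariant under $G$ and under the $D_i,$ since these operators are homogeneous.

\begin{proposition}\label{graded}
Let $B$ be a stable subalgebra of $A$ and let $C=B\cap A(0).$ Then $\oB=B(C,e)$ for some datum $(C,e).$
\end{proposition}
\begin{proof}
We have $\oB(0)=C.$ If $b=\sum_{|n|=d}y^nc_n\in\oB(d),$ then $D^nb$ is a non-zero scalar multiple of $c_n.$ Hence all $c_n$ lie in $C.$ In particular, $\oB(1)$ is a $\Gamma$-graded $C$-subbimodule of $\bigoplus_iy_iC.$

By Lemma \ref{basic}(ii), $C$ is semisimple. Let $\{u_\nu\}$ be the sums of its primitive central idempotents over the orbits of $\widehat\Gamma.$ They have weight $0,$ so they lie in $R.$ We have $C=\bigoplus_\nu C_\nu,$ where $C_\nu=u_\nu C$ has no proper non-zero $\Gamma$-graded ideals. By \eqref{comm}, each $y_iC_\nu$ is then a simple $\Gamma$-graded $C$-bimodule.

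We claim that these bimodules are pairwise non-isomorphic. The action of the idempotents $u_\nu$ determines $\nu.$ So assume that $\beta:y_iC_\nu\to y_jC_\nu$ is a weight preserving isomorphism, with $i\ne j,$ and write $\beta(y_iu_\nu)=y_jc$ with $c\in C_\nu.$ Then $c$ has weight $\epsilon_i-\epsilon_j.$ Since $\beta$ is onto, $cC_\nu=C_\nu,$ and so $c^2\neq0.$ By \eqref{comm} we have $c\,y_iu_\nu=q\,y_iu_\nu c.$ Applying $\beta$ gives
$$c\,y_jc=q\,y_jc^2.$$
On the other hand, \eqref{comm} gives $c\,y_jc=q^{-1}y_jc^2.$ This contradicts $q^2\ne1$ and proves the claim.

It follows that $\oB(1)$ is the sum of some of the $y_iC_\nu.$ That is,
\begin{equation}\label{one}
\oB(1)=\bigoplus_iy_ie_iC,
\end{equation}
where each $e_i$ is a sum of some of the $u_\nu.$ Since $\oB(1)$ is invariant under $M,$ we have $g(e_i)=e_{g(i)}.$ Thus $(C,e)$ is a datum and $B(C,e)\subset\oB.$

For the reverse inclusion, let $b=\sum_{|n|=d}y^nc_n\in\oB(d).$ If $n_i>0,$ then $D^{n-\epsilon_i}b$ lies in $\oB(1),$ and its coefficient of $y_i$ is a non-zero scalar multiple of $c_n.$ By \eqref{one}, $c_n\in e_iC.$ Hence
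$$y^nc_n=(y_1e_1)^{n_1}\cdots(y_me_m)^{n_m}c_n\in B(C,e).$$
\end{proof}

It remains to compare $B$ with $\oB.$ The difference is measured by maps of the following kind.

\begin{definition}
A {\it commuting map} is an $M$-module map $V\to R,$ $y_i\mapsto r_i,$ such that $r_ir_j=r_jr_i$ for all $i,j.$
\end{definition}

\begin{proposition}\label{lift}
Let $B$ be a stable subalgebra of $A$ with $\oB=B(C,e).$ Then there is a commuting map $y_i\mapsto r_i$ such that
$$y_ie_i+a_ir_i\in B\qquad\text{for all } i.$$
\end{proposition}
\begin{proof}
The space $A(0)$ is a module over $(C\ot C^{op})\#kG.$ This algebra is semisimple, by Lemma \ref{basic}(ii) and Maschke's theorem. Hence $A(0)=C\oplus C',$ where $C'$ is a $G$-invariant $C$-subbimodule.

For $v\in\oB(1)$ there is a unique $\psi(v)\in C'$ such that $v+\psi(v)\in B.$ By uniqueness, $\psi$ is a $G$-equivariant map of $C$-bimodules. In particular it preserves weights, so
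$$\psi(y_ie_i)=a_ir_i\qquad\text{with } r_i\in R.$$
Let $g\in M$ and $g(y_i)=\mu y_j,$ where $\mu\in k.$ Then $g(y_ie_i)=\mu y_je_j$ and $g(a_i)=a_j,$ and so $g(r_i)=\mu r_j.$ Thus $y_i\mapsto r_i$ is an $M$-module map.

We show that the $r_i$ commute. Set $w_i=y_ie_i+a_ir_i\in B.$ If $c\in C$ has weight $\alpha,$ then $c\,y_ie_i=q^{\alpha_i}y_ie_i\,c.$ Applying $\psi$ we obtain
\begin{equation}\label{normal}
c\,a_ir_i=q^{\alpha_i}a_ir_i\,c,\qquad c\,w_i=q^{\alpha_i}w_i\,c.
\end{equation}
In particular, each $e_j$ commutes with each $r_i.$ Let $i\ne j.$ Then $y_ie_i$ commutes with both $y_je_j$ and $a_jr_j,$ and the same holds with $i$ and $j$ interchanged. Hence
$$x:=w_iw_j-w_jw_i=a_ia_j(r_ir_j-r_jr_i)\in B\cap A(0)=C.$$
By \eqref{normal}, $cx=q^{\alpha_i+\alpha_j}xc$ for every $c\in C$ of weight $\alpha.$ Therefore $Cx=xC.$ Since $x$ has weight $\epsilon_i+\epsilon_j,$ the choice $c=x$ gives $x^2=q^2x^2,$ and so $x^2=0.$ Thus $xC$ is a nilpotent ideal of the semisimple algebra $C.$ It follows that $x=0,$ that is, $r_ir_j=r_jr_i.$
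\end{proof}

Conversely, a non-zero commuting map produces a continuous family.

\begin{proposition}\label{family}
Let $y_i\mapsto r_i$ be a non-zero commuting map, and let $Z\subset R$ be the subalgebra generated by the $r_i.$ For $\lambda\in k,$ let $B_\lambda$ be the subalgebra of $A$ generated by $Z$ and the elements $w_i=y_i+\lambda a_ir_i.$ Then the $B_\lambda$ are pairwise distinct stable subalgebras, and $B_\lambda$ is not graded for $\lambda\ne0.$
\end{proposition}
\begin{proof}
The subspace $Z+\sum_ikw_i$ is invariant under $M.$ We have $\rho(z)=z\ot1$ for $z\in Z,$ and $\rho(w_i)=w_i\ot a_i+1\ot y_i.$ Hence $B_\lambda$ is stable.

The $w_i$ commute with one another and with $Z.$ Since $(a_ir_i)y_i=qy_i(a_ir_i),$ the $q$-binomial formula gives $w_i^\ell=\lambda^\ell r_i^\ell\in Z.$ Hence $B_\lambda=\sum_nw^nZ,$ where $0\le n_i<\ell.$ For $0\ne z\in Z,$ the component of highest degree of $w^nz$ is $y^nz.$ It follows that $B_\lambda\cap A(0)=Z.$

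Choose $i$ with $r_i\ne0.$ Then $a_ir_i\notin Z,$ so $a_ir_i\notin B_\lambda.$ This shows that $B_\lambda$ is not graded for $\lambda\ne0.$ If $B_\lambda=B_\mu,$ then $(\lambda-\mu)a_ir_i\in B_\lambda,$ and so $\lambda=\mu.$
\end{proof}

We can now prove the criterion.

\begin{theorem}\label{criterion}
Let $H=H(M,R,V,\ell),$ where $\ell\ge3.$ The following are equivalent:

\smallskip\noindent {\rm (i)} $H$ has finitely many coideal subalgebras.

\smallskip\noindent {\rm (ii)} Every right coideal subalgebra of $H$ is graded.

\smallskip\noindent {\rm (iii)} The only commuting map $V\to R$ is zero.

\smallskip\noindent When these conditions hold, $(C,e)\mapsto\Phi^{-1}(B(C,e))$ is a bijection from the set of data to the set of right coideal subalgebras of $H.$
\end{theorem}
\begin{proof}
By Lemma \ref{transfer} we may work with stable subalgebras of $A.$ Proposition \ref{family} shows that each of (i) and (ii) implies (iii).

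Assume (iii), and let $B$ be a stable subalgebra. By Proposition \ref{graded}, $\oB=B(C,e)$ with $C\subset B.$ By Proposition \ref{lift} and (iii), $y_ie_i\in B$ for all $i.$ Hence $\oB\subset B,$ and equality holds since the dimensions agree. Thus the stable subalgebras are exactly the $B(C,e).$ These are graded, pairwise distinct and finite in number.
\end{proof}

\begin{example}\label{taft}
If $M=1$ and $R=k,$ then $H=T$ and every linear map $V\to k$ is a commuting map. So $T$ has infinitely many coideal subalgebras. For $m=1,$ Proposition \ref{family} recovers the family $k[y+\lambda a].$
\end{example}

\section{Finiteness without semisimplicity}

In this section we exhibit a representation which satisfies condition (iii) of Theorem \ref{criterion}. We first explain why three Taft factors are needed.

\begin{rema}
If $\dim V\le2,$ then there is always a non-zero commuting map. Indeed, $R$ is the regular representation, so $\dim\Hom_M(W,R)=\dim W$ for every $M$-module $W.$ This settles the case $\dim V=1.$ If $\dim V=2,$ then the commutator defines a quadratic form
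$$\Hom_M(V,R)\longrightarrow\Hom_M(\textstyle\bigwedge^2V,R)\cong k$$
in two variables, which has a non-trivial zero.
\end{rema}

From now on indices are taken modulo $3,$ and $\omega$ is a primitive cube root of unity. Let $\sigma_1,\sigma_2,\sigma_3\in\End(k^2)$ be the Pauli matrices, so that
$$\sigma_i^2=1,\qquad\sigma_i\sigma_{i+1}=-\sigma_{i+1}\sigma_i=\sqrt{-1}\,\sigma_{i+2}.$$
Let $\tau$ be the automorphism of $\End(k^2)$ given by $\tau(\sigma_i)=\sigma_{i+1}.$ Let $v_1,v_2,v_3$ be a basis of $k^3,$ and define $P,Q\in\End(k^3)$ by
$$Pv_j=v_{j+1},\qquad Qv_j=\omega^jv_j.$$
Then $QP=\omega PQ.$ Set
$$R=\End(k^2)\ot\End(k^3),$$
and let $M$ be the group of automorphisms of $R$ generated by
$$s_i=\Ad(\sigma_i)\ot\id,\qquad t=\tau\ot\Ad(P),\qquad z=\id\ot\Ad(Q).$$

The elements $1,s_1,s_2,s_3$ form a Klein four group. The element $t$ has order $3$ and permutes the $s_i$ cyclically, while $z$ is central of order $3.$ Thus $M\cong A_4\times\Z_3$ has order $36=\dim R.$ The elements of $R$ fixed by the $s_i$ form $1\ot\End(k^3),$ and only scalars commute with both $P$ and $Q.$ Hence $R^M=k,$ and $(M,R)$ is of central type.

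The elements $\sigma_i\ot P$ span a monomial representation of $M.$ Let $V$ be a copy of it, with basis $y_1,y_2,y_3.$ Explicitly,
$$s_i(y_i)=y_i,\quad s_j(y_i)=-y_i\ \ (j\ne i),\quad t(y_i)=y_{i+1},\quad z(y_i)=\omega y_i.$$

\begin{lemma}\label{nocomm}
For these $M,$ $R$ and $V,$ the only commuting map $V\to R$ is zero.
\end{lemma}
\begin{proof}
Let $y_i\mapsto r_i$ be a commuting map. Equivariance under the $s_j$ gives $r_i=\sigma_i\ot x_i$ with $x_i\in\End(k^3).$ Equivariance under $z$ and $t$ gives
$$Qx_iQ^{-1}=\omega x_i,\qquad x_{i+1}=Px_iP^{-1}.$$
Hence there are scalars $\lambda_j$ such that
$$x_1v_j=\lambda_jv_{j+1},\qquad x_2v_j=\lambda_{j-1}v_{j+1}.$$
Since $\sigma_1$ and $\sigma_2$ anticommute, the relation $r_1r_2=r_2r_1$ means that $x_1x_2+x_2x_1=0.$ Applying this to $v_j$ we get
\begin{equation}\label{three}
\lambda_j^2=-\lambda_{j-1}\lambda_{j+1},\qquad j=1,2,3.
\end{equation}
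The product of these three equations is $(\lambda_1\lambda_2\lambda_3)^2=-(\lambda_1\lambda_2\lambda_3)^2.$ Hence some $\lambda_j$ is zero, and by \eqref{three} so are the other two. Thus $x_1=0,$ and therefore all the $r_i$ vanish.
\end{proof}

Our main theorem now follows.

\begin{theorem}\label{main}
Let $k$ be an algebraically closed field of characteristic $0.$ For every $\ell\ge3$ there is a non-semisimple Hopf algebra $H$ over $k$ of dimension $36\ell^6$ such that $H$ and $H^*$ have finitely many coideal subalgebras.
\end{theorem}
\begin{proof}
Take $H=H(M,R,V,\ell),$ with $M,$ $R$ and $V$ as above. We saw in Section 2 that $H$ is not semisimple and that $\dim H=|M|\ell^{2\dim V}=36\ell^6.$ By Lemma \ref{nocomm} and Theorem \ref{criterion}, it has finitely many coideal subalgebras. By Theorem \ref{known}(ii), so does $H^*.$
\end{proof}

\begin{coro}\label{last}
Let $H$ be the Hopf algebra constructed in Theorem \ref{main}. Then:

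\smallskip\noindent {\rm (i)} $H^*$ is a twist of a Hopf algebra with infinitely many coideal subalgebras. Thus finiteness of the set of coideal subalgebras is not determined by the tensor category of representations.

\smallskip\noindent {\rm (ii)} Every action of $H$ or of $H^*$ on a commutative domain factors through the group algebra of a finite group.
\end{coro}
\begin{proof}
(i) We have $H^*=U^J,$ and $U$ contains $T^*$ as a Hopf subalgebra. By Example \ref{taft} and Theorem \ref{known}(ii), $T^*$ has infinitely many coideal subalgebras. Hence so does $U.$

\smallskip\noindent (ii) Regard the action as a coaction of the dual Hopf algebra, and let $K$ be the smallest Hopf subalgebra through which the coaction factors. By Theorem \ref{main}, $K$ has finitely many coideal subalgebras, so it is commutative by Theorem \ref{known}(iii). Hence $K^*$ is the group algebra of a finite group, and the action factors through $K^*.$
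\end{proof}

\end{document}
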